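\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the slowest growth of irrationality sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paul Erd\H{o}s asked whether a sequence of integers $(a_n)$ can grow merely exponentially if $\sum_n 1/(a_n+b_n)$ is irrational for all bounded integer sequences $(b_n)$, and he asserted that slower growth is impossible. We answer the question affirmatively and disprove the assertion. Such sequences exist with any prescribed superpolynomial rate of growth, and all of the perturbed sums can be made transcendental. A sequence of polynomial growth can withstand perturbations of any fixed size, but never those of logarithmic size.
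For unperturbed subseries we show that the critical growth is cubic. The subsums of $\sum_n 1/a_n$ contain an interval whenever $\limsup_n a_n/n^3<3/\pi^2$, this constant is the best possible, and there is a sequence $a_n=O(n^3)$ for which every infinite subseries has a transcendental sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a convergent \emph{Ahmes series}
\begin{equation}\label{eq:ahmes}
\sum_{n=1}^{\infty}\frac1{a_n},\quad\text{where } a_1<a_2<a_3<\cdots\text{ are positive integers.}
\end{equation}
Growth alone makes its sum irrational only beyond the doubly exponential scale: $a_n^{1/2^n}\to\infty$ is enough, while no bound of the form $a_n\ge C^{2^n}$ is \cite{Erd75}. Erd\H{o}s and Graham \cite[p.~63]{EG80} called $(a_n)$ an \emph{irrationality sequence} when the irrationality survives every perturbation from a given class. A basic question about each class is how slowly such a sequence can grow.

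If the denominators may be replaced with arbitrary multiples, then doubly exponential growth is still needed along a subsequence, by a result of Han\v{c}l \cite{Han91}. Asymptotically equal denominators were studied by Kova\v{c} and Tao \cite{KT25} and by Koizumi \cite{Koi26}. Here we treat two milder operations: adding bounded integers to the denominators, and omitting terms.

Both operations give exponentially many ways of modifying the first $n$ terms. When $a_n$ grows more slowly than that, one expects the resulting sums to fill an interval, and so to include a rational number. We show that this expectation can fail badly, because all these sums may cluster around a single arithmetic progression $\xi^{-1}\Z$. It happens when the numbers $\xi/a_n$, and their perturbations, are all close to integers.

The mechanism itself is old. It underlies Fourier's proof that $e$ is irrational, and Cassels \cite{Cas60} and Burr and Erd\H{o}s \cite{BE81} used its integer counterpart to construct incomplete sequences. Our task is to arrange it for infinitely many $\xi$ at once in a dense set of denominators and, in the case of subseries, to find the exact density at which gaps stop being possible.

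\subsection{Notation}
The fractional part of $x$ is $\{x\}$ and its distance to $\Z$ is $\|x\|$. We put $e(x):=e^{2\pi i x}$ and $\N:=\{1,2,\ldots\}$. The relations $X\ll Y$ and $X=O(Y)$ have the same meaning, $X\asymp Y$ abbreviates $X\ll Y\ll X$, and $X\approx Y$ means $X/Y\to1$. A \emph{dyadic} number is an integer power of $2$. For $G\subseteq\N$ we write $G(x):=|G\cap[1,x]|$.

\section{Statements of the results}

\subsection{Perturbed denominators}

\subsubsection{Superpolynomial growth}
In the terminology of \cite{KT25}, a strictly increasing sequence $(a_n)$ is a \emph{Type 3 irrationality sequence} if $\sum_n1/(a_n+b_n)$ is irrational whenever $(b_n)$ is a bounded sequence of non-zero integers with $a_n+b_n\ne0$. Erd\H{o}s wrote about this notion \cite[p.~105]{Erd88}:
\begin{quote}
\emph{Is there an irrationality sequence $a_n$ of this type which increases exponentially? It is not hard to show that it cannot increase slower than exponentially.}
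\end{quote}

The closest earlier results are due to Kova\v{c} and Tao. They proved that a sequence with bounded ratios $a_{n+1}/a_n$ is never a Type 3 irrationality sequence \cite[Corollary 2.6]{KT25}, and they constructed examples in which these ratios tend to infinity arbitrarily slowly \cite[Theorem 2.7]{KT25}. All of those examples satisfy $a_n^{1/n}\to\infty$, which points to a negative answer. The answer is in fact positive, and exponential growth is not a threshold at all.

\begin{theorem}\label{thm:main}
Let $F\colon\N\to[2,\infty)$ be a non-decreasing function such that
\[ \lim_{n\to\infty}\frac{\log F(n)}{\log n}=\infty. \]
There is a strictly increasing sequence of positive integers with $F(n)\le a_n\le F(n)^{1+o(1)}$ such that
\begin{equation}\label{eq:perturbed}
\sum_{n\in S}\frac1{a_n+b_n}
\end{equation}
is transcendental for every infinite set $S\subseteq\N$ and every bounded sequence of integers $b_n\neq-a_n$.
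\end{theorem}

Taking $F(n)=2\theta^n$, or $F(n)=n^{(\log\log\log n)/2}$ for large $n$, we obtain the following.

\begin{corollary}
For every $\theta\in[1,\infty)$ there is a Type 3 irrationality sequence with $a_n^{1/n}\to\theta$. There is also one with $a_n\le n^{\log\log\log n}$ for all large $n$.
\end{corollary}

Thus the second sentence of the above quotation is false as a statement about the size of $a_n$. It remains valid if it is read as a statement about consecutive ratios, which are necessarily unbounded in our examples.

\subsubsection{Polynomial growth}
We have not been able to decide whether a Type 3 irrationality sequence can grow polynomially, and we expect that it cannot. The next theorem approaches this last case from both sides.

\begin{theorem}\label{thm:poly}
\begin{enumerate}[(a)]
\item For every $C\in\N$ there are a number $A$ and a series \eqref{eq:ahmes} with $a_n\le n^A$ for all large $n$, such that \eqref{eq:perturbed} is transcendental for every infinite $S\subseteq\N$ and all integers $b_n\neq-a_n$ with $|b_n|\le C$.
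\item For every $A$ there is a number $K$ with the following property. If \eqref{eq:ahmes} converges and $a_n\le n^A$ for all large $n$, then the set of sums $\sum_{n=1}^{\infty}1/(a_n+b_n)$ with integers $1\le b_n\le1+K\log n$ contains a non-degenerate interval.
\end{enumerate}
\end{theorem}

\subsection{Subseries}

Erd\H{o}s and Graham \cite[p.~62]{EG80} suggested that all infinite subseries of $\sum_n1/(2^n-1)$ might have irrational sums. We do not settle this problem, but we determine the least order of growth that is compatible with such a property.

Kakeya \cite{Kak14} observed that the subsums of a positive series contain an interval if, from some point on, no term exceeds the sum of the later ones. Variants of his observation were applied to unit fractions in \cite{KT25,CK25,vDK}. They involve local conditions on the sequence, while the following theorem assumes only an upper bound on its size. In this respect it resembles the theorem of Szemer\'edi and Vu \cite{SV06}, by which the finite subsums of $\sum_n a_n$ contain an infinite arithmetic progression whenever $\limsup_n a_n/n^2$ is sufficiently small.

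\begin{theorem}\label{thm:interval}
If \eqref{eq:ahmes} converges and
\[ \limsup_{n\to\infty}\frac{a_n}{n^3}<\frac3{\pi^2}, \]
then the set of sums of its infinite subseries contains a non-degenerate interval. In particular, some infinite subseries has a rational sum.
\end{theorem}

\begin{theorem}\label{thm:cubic}
Let $c>3/\pi^2$.
\begin{enumerate}[(a)]
\item There is a convergent series \eqref{eq:ahmes} with $a_n\le cn^3$ for all large $n$ whose set of subsums has empty interior.
\item If $c>6/\pi^2$, then there is such a series for which every infinite subseries has a transcendental sum.
\end{enumerate}
\end{theorem}

So the constant $3/\pi^2$ is optimal for the existence of an interval. For the existence of a rational infinite subsum the order $n^3$ is optimal, and the critical constant lies between $3/\pi^2$ and $6/\pi^2$.

\section{General observations}

All our transcendence claims come from the following lemma.

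\begin{lemma}\label{lm:frac}
Let $\sum_{i=1}^\infty x_i$ be a convergent real series with all but finitely many terms positive. If $\xi>0$ and $\sum_i\{\xi x_i\}<\beta\le1$, then $0<\{\xi\sum_ix_i\}<\beta$.
\end{lemma}

\begin{proof}
We have $0<\xi x_i<1$ for all large $i$. Hence $\sum_i\{\xi x_i\}$ is positive and differs from $\xi\sum_ix_i$ by an integer.
\end{proof}

\begin{remark}\label{rem:avoid}
Fix $\alpha\in\mathbb{R}$, $L\in\N$, and $0<\beta<1$. As $Z\to\infty$, the proportion of integers $z\in(Z,2Z]$ with $\{Lz\alpha\}\notin(0,\beta)$ is at least $1-\beta-o(1)$. Indeed, $Lz\alpha$ is equidistributed either in $\mathbb{R}/\Z$ or in one of its finite subgroups.

From now on $(\alpha_k)_{k=1}^\infty$ is a sequence in which every real algebraic number appears infinitely often. Any other countable set could be avoided in the same way.
\end{remark}

To produce intervals we need some terminology. A \emph{move} is a finite set of terms of \eqref{eq:ahmes}, together with two ways of modifying them that lead to different sums. We modify terms by increasing their denominators in Section \ref{sec:poly} and by omitting some of them in Section \ref{sec:interval}. The \emph{size} of a move is the absolute difference of its two sums. Given a family of pairwise disjoint moves, let $M(\lambda)$ be the total size of those whose size is at most $\lambda$. Kakeya's argument then takes the following form.

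\begin{lemma}\label{lm:moves}
Suppose that a family of disjoint moves in a convergent series \eqref{eq:ahmes} satisfies $M(\lambda)\ge\lambda$ for all small $\lambda>0$. Keep the terms outside these moves fixed. Then every number in some non-degenerate interval is obtained as the sum of the modified series, with the larger alternative chosen in infinitely many moves.
\end{lemma}

\begin{proof}
The sizes form an infinite summable sequence $y_1\ge y_2\ge\cdots$. Put $T_n:=\sum_{i\ge n}y_i$. Letting $\lambda$ increase to $y_n$ gives $y_n\le T_{n+1}$ for all $n\ge n_0$, say. Start with any $r_{n_0}\in(0,T_{n_0}]$. If $y_n<r_n$, select $y_n$ and put $r_{n+1}:=r_n-y_n$. Otherwise put $r_{n+1}:=r_n$. In both cases $0<r_{n+1}\le T_{n+1}$. Thus infinitely many sizes are selected, and they add up to $r_{n_0}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:poly}(a) on slow irrationality sequences}

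For $C\in\N$ we write $d:=2C+1$, $\varepsilon:=1/(C+4)$, and
\[ \rho_C(\xi,a):=\max_{\substack{b\in\Z,\ |b|\le C\\ b\ne-a}}\Bigl\{\frac{\xi}{a+b}\Bigr\}. \]
We look for many integers $a\in(N,2N]$ that make this quantity small. The first lemma below covers the scales $N$ that exceed a fixed power of $\xi$. It leaves out those close to $\xi,\xi^{1/2},\xi^{1/3},\ldots$, where our sequences will have gaps. The second lemma covers the lower scales for a random $\xi$. In both of them, implied constants and the meaning of ``large'' depend only on $C$.

We use two classical estimates. The first is van der Corput's bound \cite[Theorem 2.9]{GK91}. Let $q\in\N$ and $Q=2^q$. If a smooth real function satisfies $|f^{(k)}|\asymp TN^{-k}$ for $1\le k\le q+2$ on an interval $I\subseteq[N,2N]$, then
\begin{equation}\label{eq:vdc}
\sum_{x\in I\cap\Z}e(f(x))\ll N\bigl(TN^{-q-2}\bigr)^{1/(4Q-2)}+\frac NT.
\end{equation}
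The second is the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT97}. For any $H\in\N$, the number of points among $x_1,\ldots,x_m\in(\mathbb{R}/\Z)^r$ that lie in a box of volume $v$ equals
\begin{equation}\label{eq:etk}
mv+O_r\Bigl(\frac mH+(\log 2H)^r\max_{\substack{h\in\Z^r\\0<|h|_\infty\le H}}\Bigl|\sum_{i=1}^me(h\cdot x_i)\Bigr|\Bigr).
\end{equation}

\begin{lemma}\label{lm:top}
For every $C\in\N$ there is a number $0<\kappa=\kappa(C)\le1/(16d^2)$ with the following property. If $N$ is a large integer and $\xi=N^R$, where $0<R\le4d$ and $\|R\|\ge\varepsilon$, then
\begin{equation}\label{eq:good}
\rho_C(\xi,a)\le N^{-2\kappa}\quad\text{for at least $N^\kappa$ integers }a\in(N,2N].
\end{equation}
\end{lemma}

\begin{proof}
Put
\[ \sigma:=\min(\varepsilon,2^{-4d-2}),\qquad \kappa:=\min\Bigl(\frac{\sigma}{6d},\frac1{16d^2}\Bigr),\qquad \gamma:=N^{-3\kappa}. \]
If $R<1$, then $\rho_C(\xi,a)\le2N^{-\varepsilon}$ for all $a\in(N,2N]$ and we are done. Otherwise let $r:=\min(\lfloor R\rfloor,d)\ge1$ and
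\[ u_j(x):=\frac{\xi}{x(x+1)\cdots(x+j)}\qquad(0\le j<d). \]
On $[N,2N]$ we have $|u_j^{(k)}|\asymp N^{R-j-1-k}$ for $0\le k\le4d+2$, since all terms in the Leibniz formula have the same sign.

Take a non-zero vector $h=(h_0,\ldots,h_{r-1})\in\Z^r$ with $|h|_\infty\le N^\sigma$, and let $j$ be the least index with $h_j\ne0$. In $f:=\sum_ih_iu_i$ and in its derivatives the $j$-th term dominates the others. Therefore $|f^{(k)}|\asymp TN^{-k}$ for $1\le k\le4d+2$, where
\[ N^\varepsilon\le T:=|h_j|N^{R-j-1}\le N^{4d}. \]
By \eqref{eq:vdc} with $q=4d$, the sum of $e(f(x))$ over $N<x\le2N-C$ is $O(N^{1-\sigma})$.

Now apply \eqref{eq:etk} with $H=\lfloor N^\sigma\rfloor$. Since $\gamma^r\ge N^{-\sigma/2}$, there are $\gg N^{1-\sigma/2}$ integers $x\in(N,2N-C]$ such that
\[ d!\,\gamma\le\{u_0(x)\}\le(d!+1)\gamma\qquad\text{and}\qquad\{u_j(x)\}\le\gamma\quad(1\le j<r). \]
The last bound also holds for $r\le j<d$, because in that case $r=\lfloor R\rfloor$ and $0<u_j(x)\le N^{-\varepsilon}\le\gamma$.

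For $0\le b<d$, Newton's interpolation formula reads
\[ \frac{\xi}{x+b}=u_0(x)+\sum_{j=1}^{b}(-1)^j\frac{b!}{(b-j)!}\,u_j(x). \]
The coefficients in the sum are integers whose absolute values add up to at most $d!$. Hence $\{\xi/(x+b)\}\le(2\,d!+1)\gamma\le N^{-2\kappa}$, and we can take $a=x+C$.
\end{proof}

We say that $N$ is \emph{good for} $(\xi,C)$ if \eqref{eq:good} holds with $\kappa=\kappa(C)$. In the next lemma it is important that $L$ can be enormously larger than $N$.

\begin{lemma}\label{lm:low}
Let $N$ be a large integer, let $L\in\N$ have at most $N^{1/(2d)}$ distinct prime factors, and let $Z\ge N^{3d}$ be an integer. If $z$ is chosen uniformly from $(Z,2Z]\cap\Z$, then $N$ is good for $(Lz,C)$ with probability $1-O(N^{-3/(8d)})$.
\end{lemma}

\begin{proof}
Put $P:=N^{1/d}$, $m:=\lfloor P^{1/2}\rfloor$, $\delta:=N^{-2\kappa}$, and $\mu:=m\delta^d$. From $\kappa\le1/(16d^2)$ we get
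\[ N^{3/(8d)}\ll\mu\le m\le\delta P. \]
There are $\gg P/\log P$ primes in $(P/2,P]$ that do not divide $L$. Among them choose distinct primes $p_{i,b}$ for $1\le i\le m$ and $|b|\le C$. By the Chinese remainder theorem there are integers $n_i\in(N,2N]$ with $p_{i,b}\mid n_i+b$ for all $b$. Let $Q_i:=\prod_{|b|\le C}(n_i+b)$.

Say that $i$ \emph{clashes with} $j$ if some $p_{i,b}$ divides $Q_j$. This includes the case $n_i=n_j$. Since $Q_j$ has at most $d^2$ prime factors exceeding $P/2$, at most $d^2$ indices clash with any given $j$.

Let $E_i$ be the set of integers $z$ with $\rho_C(Lz,n_i)\le\delta$. It is periodic modulo $Q_i$. Writing $\mathbf{d}$ for the density of a periodic set, we claim that
\begin{equation}\label{eq:indep}
\mathbf{d}(E_i\cap E_j)=\delta^d\bigl(1+O(1/\mu)\bigr)\mathbf{d}(E_j)\quad\text{if $i$ does not clash with $j$.}
\end{equation}
To see this, add to $z$ the number $\sum_by_bQ_iQ_j/p_{i,b}$ with integers $0\le y_b<p_{i,b}$. It is a multiple of $Q_j$, so membership in $E_j$ is unaffected. Modulo $1$, the number $Lz/(n_i+b)$ changes by $y_bt_b/p_{i,b}$, where $t_b:=LQ_iQ_j/(n_i+b)$ is not divisible by $p_{i,b}$. Thus, for every $z$, the proportion of tuples $(y_b)$ that take it into $E_i$ is $(\delta+O(1/P))^d$. Averaging over $z\in E_j$ proves \eqref{eq:indep}. The same argument with $1$ in place of $Q_j$ gives $\mathbf{d}(E_i)=\delta^d(1+O(1/\mu))$.

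For our random $z$, the probabilities of $E_i$ and $E_i\cap E_j$ differ from their densities by $O(N^{2d}/Z)=O(m^{-2})$. So $Y:=|\{i:z\in E_i\}|$ satisfies $\mathbb{E}Y=\mu+O(1)$ and $\mathbb{E}Y^2\le\mu^2+O(\mu)$, the clashing pairs contributing at most $d^2\,\mathbb{E}Y$. By Chebyshev's inequality, $Y\ge\mu/2$ with probability $1-O(1/\mu)$. In that case at least $\mu/(2d^2)\ge N^\kappa$ distinct integers $n_i$ satisfy the inequality in \eqref{eq:good}.
\end{proof}

We can now carry out the construction.

\begin{proposition}\label{prop:construction}
Let $(C_k)$ be positive integers with $C_k\le C_{k+1}\le C_k+1$, and let $d_k,\varepsilon_k,\kappa_k$ be the corresponding parameters. For any real sequence $(W_k)$ there are dyadic integers $X_1<X_2<\cdots$ with $X_k\ge W_k$ and a set $G\subseteq\N$ with the following properties.
\begin{enumerate}[(i)]
\item For every dyadic $N_0\in[X_k,X_{k+1})$, the set $G$ has at least $N_0^{\kappa_k}$ elements in $(N_0,4N_0^{1+3\varepsilon_k}]$.
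\item If $S\subseteq G$ is infinite and the integers $b_a\ne-a$ satisfy $\sup_a|b_a|\le C_k$ for some $k$, then $\sum_{a\in S}1/(a+b_a)$ converges to a transcendental number.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof $N$ is always dyadic. Each $X_k\ge\max(W_k,2C_k)$ will be so large that, for $C=C_k$, both lemmas apply to all $N\ge X_k$, the failure probabilities in Lemma \ref{lm:low} add up to less than $1/4$ over these $N$, and
\begin{equation}\label{eq:Xlarge}
\sum_{N\ge X_k}2N^{-\kappa_k}<\frac14.
\end{equation}
Choose such an $X_1$ and let $G\cap[1,X_1]$ be empty.

Suppose that $X_k$ and $G\cap[1,X_k]$ have been defined. Let $L_k$ be the product of all non-zero numbers $|a+b|$ with $a\in G\cap[1,X_k]$ and $|b|\le C_k$. We maintain the condition that $L_k$ has at most $X_k^{1/(2d_k)}$ distinct prime factors, which holds for $L_1=1$.

Let $Z$ be a sufficiently large integer. By Lemma \ref{lm:low} and Remark \ref{rem:avoid} there is an integer $z\in(Z,2Z]$ such that $\xi_k:=L_kz$ satisfies
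\begin{equation}\label{eq:avoid}
\{\xi_k\alpha_k\}\notin(0,1/2)
\end{equation}
and every $N\in[X_k,Z^{1/(3d_k)}]$ is good for $(\xi_k,C_k)$. Let $X_{k+1}$ be the least dyadic number that is at least $\xi_k^4$. For each good $N\in[X_k,X_{k+1})$, put into $G$ exactly $\lceil N^{\kappa_k}\rceil$ of the integers provided by \eqref{eq:good}.

As $Z\to\infty$, the number $L_{k+1}$ has $O_k(X_{k+1}^{\kappa_k}\log X_{k+1})$ prime factors, while $\kappa_k<1/(2d_k+4)\le1/(2d_{k+1})$. So all requirements on $X_{k+1}$ and $L_{k+1}$ are met for large $Z$. This completes the recursion.

\emph{Proof of (i).} If $N_0$ is good, there is nothing to prove. Otherwise $N_0>Z^{1/(3d_k)}$, so that $R_0:=\log\xi_k/\log N_0$ lies in $(1/4,4d_k]$, provided that $Z$ was large. By Lemma \ref{lm:top} we have $|R_0-j|<\varepsilon_k$ for an integer $1\le j\le4d_k$. Let $N$ be the least dyadic number that is at least $\xi_k^{1/(j-\varepsilon_k)}$. Then
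\[ N_0<N\le2N_0^{(j+\varepsilon_k)/(j-\varepsilon_k)}\le2N_0^{1+3\varepsilon_k}. \]
Also, $\log\xi_k/\log N\in[j-1/2,\,j-\varepsilon_k]$ for large $Z$. Hence $N<X_{k+1}$, and $N$ is good by Lemma \ref{lm:top}. The elements of $G\cap(N,2N]$ establish (i).

\emph{Proof of (ii).} Every block $(N,2N]$ contains at most $2N^{1/2}$ elements of $G$, so the series converges. For each $k$ we split $G$ at $X_k$ and $X_{k+1}$. The elements $a\le X_k$ have $\rho_{C_k}(\xi_k,a)=0$, because $L_k\mid\xi_k$. The elements $a>X_{k+1}$ have $\rho_{C_k}(\xi_k,a)\le2\xi_k/a$. Using \eqref{eq:Xlarge} for the middle part we obtain
\[ \sum_{a\in G}\rho_{C_k}(\xi_k,a)\le\sum_{N\ge X_k}2N^{-\kappa_k}+\sum_{N\ge\xi_k^4}4\xi_kN^{-1/2}<\frac14+\frac{14}{\xi_k}<\frac12. \]
Let $s$ be the sum in (ii). By Lemma \ref{lm:frac}, $\{\xi_ks\}\in(0,1/2)$ for all large $k$. In view of \eqref{eq:avoid}, this gives $s\ne\alpha_k$ for all large $k$, so $s$ is transcendental.
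\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:construction} with $C_k=k$. Since $F$ is superpolynomial, we can take $W_k$ so large that $F(n)\ge W_k/2$ implies $F(n)^{\kappa_k}\ge n$. Define $a_n$ to be the $n$-th smallest element of $G\cap[F(n),\infty)$. This sequence is strictly increasing because $F$ is non-decreasing.

For large $n$, the least dyadic $N_0\ge F(n)$ lies in some $[X_k,X_{k+1})$, where $k\to\infty$ as $n\to\infty$. Then $F(n)>W_k/2$, so $N_0^{\kappa_k}\ge n$, and (i) gives
\[ a_n\le4(2F(n))^{1+3\varepsilon_k}=F(n)^{1+o(1)}. \]
The transcendence follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}(a)]
Take $C_k=C$ for all $k$ and let $(a_n)$ enumerate $G$. By (i), $G(4N^2)\ge N^{\kappa(C)}$ for all large dyadic $N$. Thus $a_n\ll n^{2/\kappa(C)}$, and (ii) applies again.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}(b) on logarithmic perturbations}\label{sec:poly}

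High-order differences of $1/x$ can be given any small order of magnitude, but forming them takes many copies of the same denominator. As a substitute for the copies we use disjoint groups of terms with almost equal sums, and we distribute shifts among the groups as in Prouhet's classical construction of equal power sums. The groups come from the sunflower lemma of Erd\H{o}s and Rado \cite{ER60}: among more than $s!\,T^s$ distinct sets of cardinality $s$ there are $T$ sets whose pairwise intersections all coincide.

\begin{lemma}\label{lm:prouhet}
Let $B\in\N$, $H:=2^{80B^2}$, and $m=2^\mu$, where $\mu$ is an even integer that is large in terms of $B$. Let $S$ be a set of $\sqrt m$ integers in $(m,m^B]$ and suppose that $\mu^2/20\le\log_2(1/\lambda)\le\mu^2/10$. Then there are integers $b_a,b_a'\in[0,H\mu]$ such that
\[ \frac\lambda4<\sum_{a\in S}\Bigl(\frac1{a+b_a}-\frac1{a+b_a'}\Bigr)\le2\lambda. \]
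\end{lemma}

\begin{proof}
Put $l_0:=\lfloor\mu/8\rfloor$, $T:=2^{l_0}$, $s:=\mu^4$, and $\tau:=2^{-\mu^2}$. For $\Gamma\subseteq S$ write $\Phi_\Gamma(b):=\sum_{a\in\Gamma}1/(a+b)$. If $|\Gamma|=s$, then the vector $(\Phi_\Gamma(b))_{b=0}^{H\mu}$ lies in the unit cube, which splits into at most $2^s$ cubes of side $\tau$. One of them receives at least
\[ 2^{-s}\binom{\sqrt m}{s}\ge\Bigl(\frac{\sqrt m}{2s}\Bigr)^s>s!\,T^s \]
sets $\Gamma$. Apply the sunflower lemma to these and remove the common intersection. We get disjoint non-empty sets $\Gamma_1,\ldots,\Gamma_T$ such that
\begin{equation}\label{eq:petals}
|\Phi_{\Gamma_i}(b)-\Phi_{\Gamma_1}(b)|\le\tau\qquad(1\le i\le T,\ b=0,1,\ldots,H\mu).
\end{equation}

For $1\le l\le l_0$ and $h\in\{1,\ldots,H\}^l$ consider
\begin{align*}
V(h)&:=\sum_{\omega\in\{0,1\}^l}(-1)^{\omega_1+\cdots+\omega_l}\,\Phi_{\Gamma_1}(\omega\cdot h)\\
&\phantom{:}=\sum_{a\in\Gamma_1}\int_0^{h_1}\!\!\cdots\!\int_0^{h_l}\frac{l!\,dt_l\cdots dt_1}{(a+t_1+\cdots+t_l)^{l+1}}.
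\end{align*}
Its value at $h=(1,\ldots,1)$ is
\[ v_l:=\sum_{a\in\Gamma_1}\frac{l!}{a(a+1)\cdots(a+l)}. \]
We have $v_1\ge m^{-3B}$, $v_{l+1}\ge m^{-B}v_l$, and $v_{l_0}\le(\mu/m)^{l_0}\le\lambda$.

Let $l$ be the least index with $v_l\le\lambda$. From $m^{-(l+2)B}\le\lambda$ we get $l\ge\mu/(40B)\ge2$, so $H^l\ge m^{2B}$. Minimality gives $v_l>m^{-B}\lambda$. Rescaling the integral, we find
\[ V(H,\ldots,H)\ge H^l(1+H\mu/m)^{-l-1}v_l>\lambda. \]
Pass from $(1,\ldots,1)$ to $(H,\ldots,H)$ by doubling one coordinate at a time. The integrand is decreasing, so each step at most doubles $V$. Hence some $h$ satisfies $\lambda/2<V(h)\le\lambda$.

List the $2^{l-1}$ numbers $\omega\cdot h$ that appear with a plus sign as $c_1,c_2,\ldots$, and those with a minus sign as $c_1',c_2',\ldots$. Put $b_a:=c_i$ and $b_a':=c_i'$ for $a\in\Gamma_i$, $i\le2^{l-1}$, and $b_a=b_a':=0$ for all other $a$. By \eqref{eq:petals}, the resulting sum differs from $V(h)$ by at most $2^l\tau\le\lambda/4$.
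\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}(b)]
Fix an integer $B>A$. For large $m=2^\mu$ the numbers $a_n+1$ with $m<n\le2m$ lie in $(m,m^B]$. If $\mu$ is even, they split into $\sqrt m\ge16\mu^2$ sets of cardinality $\sqrt m$.

For each large integer $u$ choose an even $\mu$ with $\mu^2/20\le u\le\mu^2/10$. No $\mu$ is chosen more than $\mu^2$ times. Lemma \ref{lm:prouhet} therefore provides $16$ moves with sizes in $(2^{-u-2},2^{1-u}]$ for every large $u$, all of them disjoint. For $2^{1-u}\le\lambda<2^{2-u}$ we get $M(\lambda)>2^{2-u}>\lambda$. These moves shift $a_n$ by amounts between $1$ and $1+H\log_2n$. It remains to put $b_n=1$ at the unused indices and apply Lemma \ref{lm:moves}.
\end{proof}

\section{Proof of Theorem \ref{thm:interval} on intervals of subsums}\label{sec:interval}

Three kinds of moves appear in this section. A \emph{single} chooses between $1/a$ and $0$, a \emph{pair} between $1/a$ and $1/a'$, and a \emph{quadruple} between two sums of two terms. Matching the $i$-th smallest element of a set with the $(i+h)$-th one shows that
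\begin{equation}\label{eq:pairs}
\text{any $2h$ integers in $[1,Y]$ form $h$ disjoint pairs of total size at least }\frac{h^2}{Y^2}.
\end{equation}

\begin{lemma}\label{lm:cells}
Let $1\le J_0\le J$ be integers and let $S$ be a set of at least $J$ positive integers $a$ with $J_0\le\xi/a<J+1$. Then $S$ contains disjoint pairs, each of size at most $1/\xi$, whose total size is at least $J_0(|S|-J)^2/(8\xi^2)$.
\end{lemma}

\begin{proof}
Let $S_j:=\{a\in S:\lfloor\xi/a\rfloor=j\}$ and $h_j:=\lfloor|S_j|/2\rfloor$, so that $\sum_jh_j\ge(|S|-J)/2$. Apply \eqref{eq:pairs} inside each $S_j$. By the Cauchy--Schwarz inequality, the total size is at least
\[ \sum_j\frac{h_j^2j^2}{\xi^2}\ge\frac{(\sum_jh_j)^2}{\xi^2\sum_{j\ge J_0}j^{-2}}\ge\frac{J_0(|S|-J)^2}{8\xi^2}.\qedhere \]
\end{proof}

The constant $3/\pi^2$ enters through the next lemma, which deals with a bounded range of scales.

\begin{lemma}\label{lm:local}
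Suppose that $a_n\le cn^3$ for all large $n$, where $c<3/\pi^2$, and let $K\ge1$. For every large $\xi$, the terms with $\xi^{2/5}<n\le\xi^{3/5}$ contain a family of disjoint moves such that $M(\lambda)\ge\lambda$ for $1/(K\xi)\le\lambda\le1/\xi$.
\end{lemma}

\begin{proof}
Assume that the claim fails along a sequence $\xi\to\infty$. By Helly's selection theorem we can pass to a subsequence along which the non-increasing functions $t\mapsto\xi/a_{\lceil t\sqrt\xi\rceil}$ converge pointwise to some $f\colon(0,\infty)\to[0,\infty]$. We will reach a contradiction by constructing the required moves, using only indices $n\asymp\sqrt\xi$.

In this proof all sizes are multiplied by $\xi$, so the goal is $M(\lambda)\ge\lambda$ on $[1/K,1]$. In particular, it is enough to find disjoint moves of size at most $1/K$ with total size at least $1$.

\emph{Case 1: $f(t)=\infty$ for some $t$.}
The set $S:=\{a_n:t\sqrt\xi/2<n\le t\sqrt\xi\}$ then has $\max S=o(\xi)$. Put $R:=16K/t$. Suppose first that at least $t\sqrt\xi/8$ elements of $S$ exceed $R\sqrt\xi$. Apply Lemma \ref{lm:cells} to them with $K\xi$ in place of $\xi$, with $J=\lfloor t\sqrt\xi/16\rfloor$, and with $J_0=\lfloor K\xi/\max S\rfloor$. We obtain pairs of size at most $1/K$ and of total size $\gg J_0\to\infty$.

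Otherwise at least $t\sqrt\xi/4$ elements of $S$ lie in $[t\sqrt\xi/2,R\sqrt\xi]$. Cover this segment by disjoint blocks of $\ell$ consecutive integers, where $\ell$ is a large constant. With implied constants depending only on $t$ and $K$, there are $\gg\sqrt\xi/\ell$ blocks that contain $\gg\ell$ elements of $S$ each. In every such block some number $\sigma\asymp\sqrt\xi$ has $r\gg\ell$ representations as $a+a'$ with $a<a'$ in $S$. Note that
\[ \frac1a+\frac1{a'}=\frac{4\sigma}{\sigma^2-(a'-a)^2}. \]
The largest and the smallest value of $(a'-a)^2$ differ by an amount between $(r-1)^2$ and $\ell^2$. The two corresponding representations thus form a quadruple of size $\asymp\ell^2/\sqrt\xi=o(1)$. These quadruples have total size $\gg\ell$, which exceeds $1$ for large $\ell$.

\emph{Case 2: $f$ is finite.}
Let $w\in[0,\infty]$ be the length of the interval $\{t:f(t)>0\}$. If $w<t<t'<\infty$, then the terms with $t\sqrt\xi<n\le t'\sqrt\xi$ are singles of size $o(1)$, and their total size is at least
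\begin{equation}\label{eq:singles}
\sum_{t\sqrt\xi<n\le t'\sqrt\xi}\frac{\xi}{cn^3}=\frac1{2c}\Bigl(\frac1{t^2}-\frac1{t'^2}\Bigr)+o(1).
\end{equation}
This settles the case $w=0$, so let $w>0$.

Let $V$ be the non-empty set of those $v>0$ for which every neighborhood of $v$ has an $f$-preimage of positive length. By monotonicity, each such neighborhood contains $\gg\sqrt\xi$ of the numbers $\xi/a_n$. Consequently, for any $u<v$ in $V\cup\{0\}$ there are arbitrarily many disjoint singles or pairs with sizes arbitrarily close to $v-u$.

Let $g$ be the infimum of these differences $v-u$. If $g<1/K$, we are done. Otherwise $V$ is a finite or infinite sequence $v_1<v_2<\cdots$ with $v_j\ge jg$. The function $f$ equals $v_j$ on an interval of some length $w_j>0$, and $\sum_jw_j=w$.

For fixed $j$ and $0<w_j'<w_j$ there are at least $w_j'\sqrt\xi$ terms with $\xi/a_n=v_j+o(1)$. By \eqref{eq:pairs} they form pairs of size $o(1)$ and of total size at least $(w_j'v_j)^2/4-o(1)$. Combine finitely many of these families with \eqref{eq:singles}. In this way, disjoint moves of size $o(1)$ can be given a total size larger than any fixed number below
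\[ \Theta:=\sum_j\frac{w_j^2v_j^2}{4}+\frac1{2cw^2}. \]
The Cauchy--Schwarz inequality gives $w^2\le(\pi^2/6)\sum_jj^2w_j^2$. Hence $\Theta=\infty$ if $w=\infty$, and otherwise
\[ \Theta\ge\frac{3g^2w^2}{2\pi^2}+\frac1{2cw^2}\ge g\sqrt{\frac{3}{\pi^2c}}>g. \]

Choose $g<g'<g''<\Theta$ and take moves of size $o(1)$ with total size above $g''$. Also take a bounded number of disjoint moves with sizes in $(g/2,g')$ and with total size at least $1$. Discard the boundedly many small moves that intersect the latter ones, which loses only $o(1)$. Now $M(\lambda)\ge g'$ for $\lambda\ge1/K$ and $M(\lambda)\ge1$ for $\lambda\ge g'$. Thus $M(\lambda)\ge\lambda$ on $[1/K,1]$.
\end{proof}

It remains to share the terms among different scales.

\begin{proof}[Proof of Theorem \ref{thm:interval}]
Let $G:=\{a_n:n\in\N\}$, so that $G(x)\ge x^{1/3}$ for large $x$. For a large integer $q$, divide the terms into three classes: those with $n\equiv0\pmod q$, those with $n\equiv1\pmod q$, and the rest. We choose $q$ so that the third class, re-indexed in increasing order, still satisfies the hypothesis of Lemma \ref{lm:local}. By Lemma \ref{lm:moves} it suffices to achieve
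\begin{equation}\label{eq:goal}
M(1/\xi)\ge1/\xi
\end{equation}
for all large real $\xi$.

Use each term of the first class as a single, and call $\xi$ \emph{critical} if these moves do not yet give \eqref{eq:goal}. If $\xi$ is critical and $x\ge\xi$, then fewer than $x/\xi$ denominators of the first class lie in $[\xi,x]$. Therefore
\begin{equation}\label{eq:critical}
G(x)\le G(\xi)+2qx/\xi.
\end{equation}
Put $\eta:=(4q)^{-1/2}$. Substituting $x=\eta^3\xi^{3/2}$ shows that $G(\xi)\ge\eta\sqrt\xi/2$ for every large critical $\xi$.

The second class is used in steps $k=1,2,\ldots$. If at least $16\cdot2^k$ of its denominators lie in $[1,4^k]$, take $8\cdot2^k$ of them that have not been taken before. This is possible because the earlier steps took fewer than $8\cdot2^k$ in total. Discard those not exceeding $2^k$ and apply Lemma \ref{lm:cells} with $\xi=4^k$, $J_0=1$, and $J=2^k$. We get pairs of size at most $4^{-k}$ and of total size at least $4^{1-k}$. By considering $4^{k-1}<\xi\le4^k$, we see that these pairs give \eqref{eq:goal} whenever $G(\xi)\ge32q\sqrt\xi$.

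We are left with the set $\Xi$ of large critical $\xi$ for which $G(\xi)<32q\sqrt\xi$. If $\xi\le\xi'$ both lie in $\Xi$, then \eqref{eq:critical} yields
\[ \eta\sqrt{\xi'}/2\le G(\xi')\le32q\sqrt\xi+2q\xi'/\xi. \]
So either $\xi'\le K\xi$ or $\xi'\ge\xi^2/K$, where $K$ depends only on $q$. The same alternative holds on the closure of $\Xi$. Hence $\Xi$ is covered by intervals $[\xi_i,K\xi_i]$ with $\xi_{i+1}\ge\xi_i^{3/2}$. The index ranges $(\xi_i^{2/5},\xi_i^{3/5}]$ are disjoint, so we can apply Lemma \ref{lm:local} to the third class once for every $\xi_i$. This gives \eqref{eq:goal} on $\Xi$.
\end{proof}

\section{Proof of Theorem \ref{thm:cubic} on sequences of cubic growth}

The construction imitates the case of equality in the proof of Lemma \ref{lm:local}. We treat both parts together. In part (a) put $\langle x\rangle:=\|x\|$ and $\tau:=2\sum_{j\le J}j^{-2}$. In part (b) put $\langle x\rangle:=\{x\}$ and $\tau:=\sum_{j\le J}j^{-2}$. In either case we can fix $J$ so large that $c\tau>1$, and then fix $\beta$ with
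\[ \frac12+\frac1{2c\tau}<\beta<1. \]

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
We will construct a set $G\subseteq\N$ with $\sum_{a\in G}1/a<\infty$ and numbers $\xi_k\to\infty$ such that
\begin{gather}
G(x)\ge\lfloor(x/c)^{1/3}\rfloor\quad\text{for all large }x,\label{eq:count}\\
\sum_{a\in G}\Bigl\langle\frac{\xi_k}a\Bigr\rangle<\beta\quad\text{and}\quad\{\xi_k\alpha_k\}\notin(0,\beta)\quad\text{for all }k.\label{eq:resonance}
\end{gather}
This is enough. By \eqref{eq:count}, the increasing enumeration of $G$ satisfies $a_n\le cn^3$ for large $n$. In part (a), \eqref{eq:resonance} shows that all subsums multiplied by $\xi_k$ lie, modulo $1$, in a fixed arc of length less than $\beta$. So the set of subsums contains no interval of length $1/\xi_k$. In part (b), Lemma \ref{lm:frac} shows that no infinite subsum equals any $\alpha_k$.

\emph{The construction.}
Start with all integers up to a large $X_1\in\N$. Before the $k$-th step, $G$ has been defined up to an integer $X=X_k$ and $G(X)\ge X^{2/5}$. Let $Z$ be a large integer, choose $z$ uniformly from $(Z,2Z]\cap\Z$, and put $\xi:=X!\,z$. Asymptotic notation below refers to $Z\to\infty$, and the implied constants depend only on $c$ and $J$.

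Let $N=2^iX\le Z^{0.49}$ with an integer $i\ge0$. For each prime $p\in(N,2N]$ consider the event $\{\xi/p\}\le N^{-1/2}$. Since $p\nmid X!$, it consists of at least a proportion $N^{-1/2}$ of the residue classes of $z$ modulo $p$. By the Chinese remainder theorem these events are pairwise independent up to factors $1+O(N^2/Z)$. The expected number of them that occur is $\gg N^{1/2}/\log N$. By Chebyshev's inequality, fewer than $N^{0.49}$ occur with probability $O(N^{-1/2}\log N+N^2/Z)$.

The sum of these probabilities over all $N$ is less than $(1-\beta)/2$ when $X_1$ and $Z$ are large. By Remark \ref{rem:avoid}, we can fix $\xi_k=\xi$ that avoids all these failures and satisfies $\{\xi\alpha_k\}\notin(0,\beta)$. Put $\delta:=(\tau\xi)^{-1/2}$ and add to $G$ the following five families, which lie in disjoint increasing ranges.
\begin{enumerate}[(I)]
\item For each $N$ as above, $\lceil N^{0.49}\rceil$ primes $p\in(N,2N]$ with $\{\xi/p\}\le N^{-1/2}$.
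\item The numbers $a=\lfloor\xi/j\rfloor-s$ with integers $\xi^{0.3}<j\le2\xi^{0.3}$ and $0\le s<\xi^{0.04}$. There are $\approx\xi^{0.34}$ of them, all distinct and $\asymp\xi^{0.7}$. They satisfy $0\le\xi/a-j\le(s+1)j/a\ll\xi^{-0.36}$.
\item All integers $a$ such that, for some $j\in\{1,\ldots,J\}$, the number $\xi/a$ lies in $[j-\delta,j+\delta]$ in part (a), or in $[j,j+\delta]$ in part (b). Near $j$, consecutive values of $\xi/a$ are $\approx j^2/\xi$ apart. So this family has $m\approx\tau\delta\xi=\sqrt{\tau\xi}$ elements, and the sum of $\langle\xi/a\rangle$ over it is $\approx m\delta/2\approx1/2$.
\item The numbers $\lfloor cn^3\rfloor$ with $m<n\le m^2$.
\item The $m^3$ integers that follow $\lfloor cm^6\rfloor$.
\end{enumerate}
Let $X_{k+1}\asymp\xi^3$ be the last integer in (V). Then $G(X_{k+1})\ge m^3\ge X_{k+1}^{2/5}$, so the recursion can continue.

\emph{Proof of \eqref{eq:count}.}
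Let $X\le x\le X_{k+1}$. For $x\le2X$ we use $G(X)\ge X^{2/5}$. For $2X\le x\le Z^{0.49}$, family (I) gives $G(x)\ge(x/4)^{0.49}$. In particular $G(Z^{0.49})\ge\xi^{0.24}$ for large $Z$, which suffices up to $x=\xi^{0.71}$. Family (II) suffices for $\xi^{0.71}\le x\le2\xi$. Finally, if $2\xi\le x\le X_{k+1}$, then $n:=\lfloor(x/c)^{1/3}\rfloor\le m^2$, and families (III) and (IV) contain at least $n$ elements up to $x$.

\emph{Proof of \eqref{eq:resonance}.}
The reciprocals of family (I) add up to $O(X^{-0.51})$, and those of the other families add up to $o(1)$. By taking $Z$ large in every step we can therefore ensure that
\[ \sum_{a\in G,\ a>X_k}\frac1a\ll X_k^{-0.51}\quad\text{for all }k. \]
In particular, the series converges.

Now estimate $\sum_{a\in G}\langle\xi/a\rangle$ for $\xi=\xi_k$. The elements $a\le X$ divide $\xi$ and contribute nothing. Families (I), (II), and (III) contribute $O(X^{-0.01})$, $O(\xi^{-0.02})$, and $1/2+o(1)$, respectively. Family (IV) contributes at most
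\[ \sum_{n>m}\frac{\xi}{\lfloor cn^3\rfloor}\approx\frac{\xi}{2cm^2}\approx\frac1{2c\tau}. \]
Family (V) and all later steps contribute $O(\xi m^{-3}+\xi X_{k+1}^{-0.51})=o(1)$. The total is at most
\[ \frac12+\frac1{2c\tau}+O(X_1^{-0.01})+o(1), \]
which is less than $\beta$ once $X_1$ and $Z$ are large.
\end{proof}

\end{document}
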